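\documentclass[12pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}[defi]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}

\def\IN{\mathbb{N}}
\def\IQ{\mathbb{Q}}
\def\IR{\mathbb{R}}
\def\Id{\mathrm{Id}}
\def\leqS{\leq_\mathrm{S}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\Recp{\mathrm{Rec}^{\mathrm{p}}_{\mathrm{m}}}
\def\Recpr{\mathrm{Rec}^{\mathrm{pr}}_{\mathrm{m}}}
\newcommand{\claim}[1]{\par\smallskip\emph{Claim #1.}}
\newcommand{\claimproof}{\par\smallskip\emph{Proof.} }
\newcommand{\claimend}{\hfill$\Diamond$\par\smallskip}

\begin{document}

\title[True arithmetic in Solovay and many-one degrees]{True arithmetic in the Solovay degrees\\ and the polynomial-time many-one degrees}
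\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A computable nondecreasing approximation of a real number is \emph{regaining} if, for infinitely many $n$, its $n$-th term is within $2^{-n}$ of the limit. We use the mechanism behind such approximations to prove that the first-order theory of the Solovay degrees of left-computable numbers is computably isomorphic to true arithmetic. The proof isolates a lifting property of distributive semilattices that suffices for this conclusion. We also establish this property for the computable sets under polynomial-time many-one reducibility and under primitive recursive many-one reducibility. So both of these degree structures have the theory of true arithmetic, up to computable isomorphism. The polynomial-time case was left open by Shinoda and Slaman in 1990. All three theories were previously known to be undecidable.

\smallskip
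\noindent
{\bf Keywords:} left-computable numbers; regaining approximations; Solovay degrees; polynomial-time degrees; true arithmetic; definability

\smallskip
\noindent
{\bf AMS classification:} 03D30, 03D35, 03D15, 03D32, 03D78
\end{abstract}

\maketitle

\section{Introduction}

The limits of computable, nondecreasing, bounded sequences of rational numbers are called \emph{left-computable} or \emph{left-c.e.} For two such numbers we write $\alpha\leqS\beta$ if $c\beta-\alpha$ is left-computable for some integer $c\geq1$. This is \emph{Solovay reducibility}~\cite{Sol1975}, in the form given by Downey, Hirschfeldt and Nies~\cite{DHN2002}, and we denote the partial order of its degrees by $\cS$. We write $\Recp$ and $\Recpr$ for the partial orders of the degrees of computable sets under \emph{polynomial-time} and \emph{primitive recursive many-one reducibility}, respectively. Each of these structures can be described within $(\IN,+,\cdot)$. Hence its first-order theory is at most as complicated as \emph{true arithmetic}, the theory of $(\IN,+,\cdot)$. The question is whether this bound is attained.

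Shinoda and Slaman~\cite{SS1990} proved that it is attained for the polynomial-time Turing degrees of computable sets, and left the many-one case open (see Nies~\cite[Section~1.2]{Nie1998}). Ambos-Spies and Nies~\cite{AN1992} then showed that the theory of $\Recp$ is undecidable. Downey and Nies~\cite{DN2000} extended this to small time classes, and Nies~\cite{Nie2000} interpreted true arithmetic in certain initial intervals $[0,a]$. The last result depends on a specially chosen parameter $a$, so it does not determine the complexity of the theory of $\Recp$. Undecidability was proved for $\cS$ by Downey, Hirschfeldt and LaForte~\cite{DHL2007}, and hereditary undecidability for $\Recpr$ by Kalmurzayev, Bazhenov and Iskakov~\cite{KBI2023}. To our knowledge, the degrees of all three theories have remained unknown. We determine them.

\begin{theorem}
\label{theorem:main}
The first-order theories of $\cS$, of $\Recp$ and of $\Recpr$ are computably isomorphic to true arithmetic. The same holds for the cone above any degree in one of these structures, other than the largest degree of $\cS$.
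\end{theorem}

Our starting point is the following notion.

\begin{defi}[Hertling, H\"olzl and Janicki~\cite{HHJ2023}]
A real number $\alpha$ is \emph{regainingly approximable} if it is the limit of a computable nondecreasing sequence $(a_n)_n$ of rationals that satisfies $\alpha-a_n<2^{-n}$ infinitely often.
\end{defi}

In general we cannot recognize the stages at which such an approximation catches up. Their mere existence is enough to copy $\alpha$, up to a rational error, within an arbitrarily small budget.

\begin{example}
\label{example:tails}
Let $\alpha$ and $(a_n)_n$ be as above, and let $k\in\IN$. Starting with $n=k+1$, we copy the growth of the approximation beyond $a_n$. If this growth exceeds $2^{-n}$, then we stop at $2^{-n}$ and try again with $n+1$. Some attempt, say the one with $n=m$, is never given up. Thus
\[ \alpha_k:=\sum_{k<n<m}2^{-n}+(\alpha-a_m) \]
is left-computable uniformly in $k$, lies in $[0,2^{-k}]$, and differs from $\alpha$ by a rational number.
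\end{example}

We will add up infinitely many such copies, which produces numbers far above the given ones. To control their common lower bounds we use the device by which regaining approximations are built in~\cite[Section~6]{HHJ2023}: when a strategy sees progress at stage $t$, all later contributions of the weaker strategies are confined to a total of $2^{-t}$.

We proceed in the following steps.
\begin{itemize}
\item
In Section~\ref{section:liftings} we describe the outcome of this construction in algebraic terms and call it a \emph{lifting}. We show that liftings make all arithmetical ideals of certain Boolean algebras definable from parameters.
\item
In Section~\ref{section:arithmetic} we deduce a general criterion for a distributive semilattice to interpret true arithmetic. No special degrees have to be constructed for this step.
\item
In Section~\ref{section:tails} we extend Example~\ref{example:tails} to all left-computable numbers that are not Martin-L\"of random. In Section~\ref{section:Solovay} we use this to construct liftings in the Solovay degrees.
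\item
In Section~\ref{section:many-one} we construct liftings in $\Recp$ and $\Recpr$, and complete the proof of Theorem~\ref{theorem:main}. Here bounds on running time take over the role of the budgets.
\end{itemize}
Several older ideas enter the proofs. The plan of defining $\Sigma^0_k$ sets from parameters by induction on $k$, and of using them to recognize standard models, comes from work of Nies on the c.e.\ many-one degrees and of Harrington and Nies on the c.e.\ sets; see~\cite[Section~2.2]{Nie1998} and~\cite{HN1998,Nie2000}. Section~\ref{section:Solovay} uses the minimal pair method of Lachlan and Yates on a tree (see Soare~\cite{Soa1987}), and is related to the exact pair theorem of Ambos-Spies, Nies and Shore~\cite{ANS1992} for the c.e.\ weak truth-table degrees. Section~\ref{section:many-one} uses the speed-up technique of Ambos-Spies~\cite{Amb1984}.

\section{Notation}

Unexplained terminology is as in Soare~\cite{Soa1987} and Downey and Hirschfeldt~\cite{DH2010}. We write $\langle\cdot,\cdot\rangle$ for Cantor's pairing function and $\pi_1(\langle m,n\rangle):=m$. Let $\cP$ be the Boolean algebra of those subsets of $\IN$ that are decidable in polynomial time. Its members can be listed effectively, and it contains the finite sets and the set of even numbers.

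By a \emph{semilattice} we mean an upper semilattice $D$ with least element~$0$. It is \emph{distributive} if $z\leq x\vee y$ implies $z=x'\vee y'$ for some $x'\leq x$ and $y'\leq y$. For $X\subseteq D$, let $\Id(X)$ be the ideal generated by $X$. If $D$ is distributive, then every element of $\Id(X)\cap\Id(Y)$ is a finite join of elements each of which lies below a member of $X$ and below a member of $Y$. In particular, the ideals of $D$ form a distributive lattice.

An infinite set $C$ is \emph{cohesive} for a family $\cF$ of sets if, for each $Z\in\cF$, one of $C\cap Z$ and $C\setminus Z$ is finite. For an arithmetical sequence of sets, every infinite arithmetical set has an arithmetical cohesive subset, and the usual construction of this subset is uniform.

\medskip

We say that $D$ is \emph{arithmetically presented} if it comes with a map $\nu$ from an arithmetical subset of $\IN$ onto $D$ such that the relation $\nu(i)\leq\nu(j)$ is arithmetical. For such $D$ we adopt these conventions:
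\begin{itemize}
\item Subsets of $D^n$, sequences of elements and sequences of subsets are called $\Sigma^0_k$, or arithmetical, if the corresponding relation on $\nu$-indices is. A set of equivalence classes is treated as the set of all their representatives.
\item Every first-order formula defines an arithmetical relation. So an object obtained from $\Sigma^0_k$ data by means of fixed first-order formulas and number quantifiers is $\Sigma^0_{k'}$, where $k'$ \emph{does not depend on the values of the parameters}. We will often use this without computing $k'$.
\item The letters $p,q,r$ stand for tuples of parameters from $D$.
\end{itemize}

\section{Liftings and Definable Ideals}
\label{section:liftings}

Throughout this section and the next, $D$ is an arithmetically presented distributive semilattice with at least two elements.

\begin{defi}
A \emph{splitting sequence} of $a\in D$ is a sequence $(x_n,y_n)_n$ with $x_n\vee y_n=a$ for all $n$. It is \emph{exhaustive} if, whenever $x\vee y=a$, there is an $n$ with $x_n\leq x$ and $y_n\leq y$. A \emph{lifting} of a splitting sequence $(x_n,y_n)_n$ of $a$ is a family $(u_R)_{R\in\cP}$ in $D$ with the following properties, where $u_n:=u_{\{n\}}$.
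\begin{enumerate}
\item[(L1)] $u_{R\cup R'}=u_R\vee u_{R'}$ and $x_n\leq u_n$.
\item[(L2)] If $R\cap R'=\emptyset$, then every common lower bound of $u_R$ and $u_{R'}$ lies in $\Id(\{x_n\colon n\in R\cup R'\})$.
\item[(L3)] For all $t\in D$, if $u_n\leq t\vee a$, then $x_n\leq t\vee y_n$.
\end{enumerate}
\end{defi}

One should think of $u_n$ as an enlarged copy of $x_n$. By (L2), different copies have nothing new in common. By (L3), a trace of $x_n$ remains visible in $u_n$ even modulo $a$.

\begin{defi}
We say that $D$ \emph{has enough liftings} if there are a number $k_0$ and a class $\cE$ of $\Sigma^0_{k_0}$ splitting sequences such that the following hold.
\begin{enumerate}
\item[(E1)] Every $a\in D$ has an exhaustive splitting sequence in $\cE$.
\item[(E2)] If $(x_n,y_n)_n\in\cE$ and $g\colon\IN\to\IN$ is computable, then $(x_{g(n)},y_{g(n)})_n\in\cE$.
\item[(E3)] Every splitting sequence in $\cE$, say of $a$, has a lifting $(u_R)_R$ such that the splitting sequence $(u_n,\,a\vee u_{\IN\setminus\{n\}})_n$ of $a\vee u_\IN$ belongs to $\cE$.
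\end{enumerate}
\end{defi}

Until the end of Section~\ref{section:arithmetic} we assume that $\cE$ is such a class. Given a splitting sequence $(x_n,y_n)_n$ and $b\in D$, call an index $n$ \emph{$b$-sharp} if all common lower bounds of $x_n$ and $y_n$ are below $b$. By (L2) and distributivity, every index is $a$-sharp for the new sequence in (E3).

\begin{lem}
\label{lemma:ideals}
For every $k\geq1$ there is a formula $\varphi_k$ with the following property. If $(x_n,y_n)_n\in\cE$, $b\in D$, and $S$ is a $\Sigma^0_k$ set of $b$-sharp indices, then $\varphi_k$ defines the ideal
\[ I:=\Id(\{b\}\cup\{x_n\colon n\in S\}) \]
from suitable parameters.
\end{lem}

\begin{proof}
We use induction over $k$. For $k=1$ let $\varphi_1(z;b,v,v')$ say that $z\leq b\vee w$ for some $w\leq v,v'$. If $S$ is empty, take $v=v'=0$. Otherwise choose a computable $g$ with range $S$ and $g(2j)=g(2j+1)$ for all $j$. Let $(u_R)_R$ be a lifting of $(x_{g(n)},y_{g(n)})_n$, and let $v$ and $v'$ be its values at the sets of even and of odd numbers. By (L1) and (L2), the common lower bounds of $v$ and $v'$ form the ideal $\Id(\{x_n\colon n\in S\})$.

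Now let $S=\{\pi_1(m)\colon m\in T\}$ with $T\in\Pi^0_k$. The idea is to lift a sequence that contains two copies of $x_{\pi_1(m)}$ for each $m$. The lifted elements are disjoint modulo $a$, which lets us pass from the complement of $T$ to $T$ itself. Afterwards we recover $I$ with the help of (L3).

Let $(x_n,y_n)_n$ be a splitting sequence of $a$. Put $g(m):=\pi_1(\lfloor m/2\rfloor)$ and, for $i\in\{0,1\}$, put $T_i:=\{2m+i\colon m\in T\}$. Then $T_0$ and $T_1$ are disjoint $\Pi^0_k$ sets with $g(T_0)=g(T_1)=S$. Apply (E3) to $(x_{g(m)},y_{g(m)})_m$ to obtain $(u_R)_R$. For $W\subseteq\IN$ write
\[ J(W):=\Id(\{a\}\cup\{u_m\colon m\in W\}). \]

\claim{1} $J(T_i)$ consists of those $w\in J(\IN)$ such that every $z\in J(\IN\setminus T_i)$ with $z\leq w$ satisfies $z\leq a$.

\claimproof
An element of $J(T_i)\cap J(\IN\setminus T_i)$ is a join of elements that are below $a$ or below two of the $u_m$ with distinct indices. By (L2) it is below $a$. This gives one inclusion. Conversely, each $w\in J(\IN)$ can be written as $w'\vee z$ with $w'\in J(T_i)$ and $z\in J(\IN\setminus T_i)$. If $w$ has the stated property, then $z\leq a$ and hence $w\in J(T_i)$.
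\claimend

For $i\in\{0,1\}$ define
\[ I_i:=\{z\colon(\exists w\in J(T_i))(\forall t)\;(w\leq t\vee a\ \Rightarrow\ z\leq t\vee b)\}. \]

\claim{2} $I=I_0\cap I_1$.

\claimproof
Each $I_i$ is an ideal containing $b$. Let $n\in S$, and pick $m\in T_i$ with $g(m)=n$. If $u_m\leq t\vee a$, then $x_n\leq t\vee y_n$ by (L3). Since $n$ is $b$-sharp, distributivity gives $x_n\leq t\vee b$. So $u_m$ witnesses $x_n\in I_i$, and $I\subseteq I_0\cap I_1$ follows.

Conversely, let $z\in I_0\cap I_1$. A witness $w$ for $z\in I_i$ satisfies $w\leq u_{F_i}\vee a$ for some finite $F_i\subseteq T_i$. Taking $t=u_{F_i}$ yields $z\leq u_{F_i}\vee b$. As this holds for both values of $i$, we have $z\leq z'\vee b$ for a common lower bound $z'$ of $u_{F_0}$ and $u_{F_1}$. By (L2), $z'\in I$.
\claimend

Apply the induction hypothesis to the new sequence from (E3), with $a$ in place of $b$. It shows that $\varphi_k$ defines $J(\IN)$, $J(\IN\setminus T_0)$ and $J(\IN\setminus T_1)$. The two claims now describe a formula $\varphi_{k+1}$ that depends only on $\varphi_k$.
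\end{proof}

For $b\leq a$ let $B(b,a)$ be the set of all $x\in[b,a]$ for which there is a $y\in[b,a]$ such that $x\vee y=a$ and all common lower bounds of $x$ and $y$ are below $b$. This set is a Boolean algebra whose order and join are those of $D$. Indeed, in the distributive lattice of ideals between $\Id(\{b\})$ and $\Id(\{a\})$, the complemented elements form a Boolean sublattice. They are all principal: if $I$ and $I'$ are complements, choose $x\in I$ and $y\in I'$ above $b$ with $x\vee y=a$; then $I=\Id(\{x\})$ by distributivity.

\begin{cor}
\label{cor:Boolean}
For every $k$ there is a formula $\chi_k$ such that, for all $b\leq a$ and every $\Sigma^0_k$ set $X\subseteq B(b,a)$, the ideal of $B(b,a)$ generated by $X$ is defined by $\chi_k$ from suitable parameters.
\end{cor}

\begin{proof}
Let $(x_n,y_n)_n\in\cE$ be exhaustive for $a$, and let $S$ be the set of $b$-sharp $n$ with $x_n\vee b\in X$. Then $S$ is $\Sigma^0_{k'}$, where $k'$ depends only on $k$. Let $x\in X$ have the complement $y$, and choose $n$ with $x_n\leq x$ and $y_n\leq y$. This $n$ is $b$-sharp, and $x\leq x_n\vee y_n$ implies $x=x_n\vee b$. So $X=\{x_n\vee b\colon n\in S\}$, and it remains to intersect the ideal from Lemma~\ref{lemma:ideals} with $B(b,a)$.
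\end{proof}

\section{Interpreting Arithmetic}
\label{section:arithmetic}

In this section we first obtain an infinite set all of whose arithmetical subsets are definable. We then show that this kind of access to \emph{subsets} already suffices to code binary \emph{relations}. The reason is that we can quantify separately over subsets of different levels of complexity.

A \emph{scheme} $N$ is a pair of formulas which, for each parameter tuple $p$, define a possibly empty set of tuples from $D$ and an equivalence relation on it. We write $N_p$ for the set of equivalence classes. Any formula with parameters defines a subset of $N_p$, namely the set of classes that have a representative satisfying it.

\begin{defi}
A scheme $N$ is \emph{rich} if for every $k$ there is a formula $\psi_k$ such that, for all $p$, every $\Sigma^0_k$ subset of $N_p$ is defined by $\psi_k$ from suitable parameters. We then write $\cF_k(N_p)$ for the family of all subsets of $N_p$ defined by $\psi_k$.
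\end{defi}

It is essential that this is required for all $p$. Note that we can quantify over $\cF_k(N_p)$ in the language of $D$. Moreover, $\cF_k(N_p)$ can be listed as an arithmetical sequence whose complexity does not depend on $p$.

\begin{lem}
\label{lemma:first-scheme}
There is a rich scheme $N$ such that $N_p$ is infinite for some~$p$.
\end{lem}

\begin{proof}
Fix $b\neq0$. By (E1) and (E2), the constant sequence $(b,0)_n$ is in $\cE$. Let $(u_R)_R$ be a lifting as in (E3), and put $a:=b\vee u_\IN$. The elements $e_n:=u_n\vee b$ form an arithmetical sequence in $B:=B(b,a)$, and they are pairwise disjoint by (L2). They are nonzero in $B$, because $u_n\leq b$ would give $b\leq0$ by (L3).

Choose an arithmetical sequence of ultrafilters $P_n$ of $B$ with $e_n\in P_n$, by deciding the elements of $B$ one after another. Let $I:=B\setminus\bigcup_nP_n$. The map $x\mapsto\{n\colon x\in P_n\}$ embeds $B/I$ into the power set of $\IN$ and sends $e_n$ to $\{n\}$. Hence $B/I$ has infinitely many atoms. The ideal $I$ is arithmetical, so it is defined by $\chi_\ell$ for some $\ell$, which we now fix.

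For arbitrary parameters $p=(b,a,q)$ we define $N_p$ as follows. If $b\leq a$ and $\chi_\ell$ with parameters $q$ defines an ideal $I$ of $B(b,a)$, then $N_p$ is the set of atoms of $B(b,a)/I$. Otherwise $N_p$ is empty. To see that $N$ is rich, let $Y\subseteq N_p$ be $\Sigma^0_k$. Let $X$ consist of $I$ and all representatives of members of $Y$. Then $X$ is $\Sigma^0_{k'}$ with $k'$ independent of $p$. The ideal generated by $X$ contains the representatives of an atom exactly if that atom is in $Y$. So Corollary~\ref{cor:Boolean} applies.
\end{proof}

\begin{lem}
\label{lemma:finite}
Let $N$ be a rich scheme and $\theta$ a formula. There is a first-order condition on $p$ and $q$ which holds if and only if the subset $X$ of $N_p$ defined by $\theta$ from $q$ is finite.
\end{lem}

\begin{proof}
There is a $k$ such that, for all $p$, all finite subsets of $N_p$ are $\Sigma^0_k$. Let $(Z_j)_j$ list $\cF_k(N_p)$. If $X$ is infinite, enumerate it without repetitions as $x_0,x_1,\ldots$, in the order of least indices. The set $\{x_j\colon x_j\notin Z_j\}$ is not in $\cF_k(N_p)$, but it is $\Sigma^0_{k'}$ for some $k'$ independent of $p$ and $q$. Therefore $X$ is finite if and only if every subset of $X$ that belongs to $\cF_{k'}(N_p)$ also belongs to $\cF_k(N_p)$.
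\end{proof}

This allows us to derive new schemes from a rich scheme $N$. Fix $k$ and $\ell$. Given $p$, and given parameters $q$ from which $\psi_\ell$ defines a set $A\subseteq N_p$, let $N^{k,\ell}_{p,q}$ consist of the sets
\[ A\cap Z \quad\text{with } Z\in\cF_k(N_p) \text{ that are cohesive for } \cF_k(N_p), \]
taken modulo finite differences. We represent $A\cap Z$ by parameters that define $Z$. By Lemma~\ref{lemma:finite}, $N^{k,\ell}$ is a scheme.

\begin{lem}
\label{lemma:derived}
Let $N$ be a rich scheme.
\begin{enumerate}
\item Every $N^{k,\ell}$ is rich.
\item Let $F_0,F_1,\ldots\in\cF_k(N_p)$ be pairwise disjoint. Let $(C_j)_j$ be an arithmetical sequence of sets $C_j\subseteq F_j$ that are cohesive for $\cF_k(N_p)$. Then there are $\ell$ and $q$ such that the elements of $N^{k,\ell}_{p,q}$ are exactly the classes of $C_0,C_1,\ldots$ modulo finite differences. This enumeration of $N^{k,\ell}_{p,q}$ is arithmetical.
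\end{enumerate}
\end{lem}

\begin{proof}
(1) If $A\cap Z$ and $A\cap Z'$ are both cohesive and have an infinite intersection, then each is almost contained in the other. So sets representing different elements of $N^{k,\ell}_{p,q}$ have a finite intersection.

Let $Y\subseteq N^{k,\ell}_{p,q}$ be $\Sigma^0_m$. List all representing sets as $G_0,G_1,\ldots$, in the order of the indices of their parameters, and put
\[ W:=\bigcup\{G_j\setminus(G_0\cup\dots\cup G_{j-1})\colon\text{the class of $G_j$ is in $Y$}\}. \]
If the class of $G_j$ is in $Y$, then $G_j$ is almost contained in $W$, as one sees by taking the first member of this class in the list. Otherwise $G_j\cap W$ is finite. The set $W$ lies in $\cF_{m'}(N_p)$ for some $m'$ that depends only on $k$, $\ell$ and $m$. By Lemma~\ref{lemma:finite}, the condition of having an infinite intersection with $W$ defines $Y$ by a formula of the required kind.

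\smallskip

(2) Let $(Z_e)_e$ list $\cF_k(N_p)$. By removing finitely many elements from each $C_j$, we can arrange that $C_j\subseteq Z_e$ or $C_j\cap Z_e=\emptyset$ whenever $e\leq j$. This can be done so that the sequence remains arithmetical. Then $A:=\bigcup_jC_j$ lies in some $\cF_\ell(N_p)$. Let $q$ define $A$.

Each $C_j=A\cap F_j$ represents an element of $N^{k,\ell}_{p,q}$, and these elements are distinct. Conversely, let $A\cap Z_e$ be cohesive. If it had a finite intersection with every $C_j$, then it would be disjoint from $C_j$ for all $j\geq e$, and hence finite. So it has an infinite intersection with some $C_j$, and it represents the same element as $C_j$. Having a finite difference from $C_j$ is an arithmetical condition, which gives the last assertion.
\end{proof}

\begin{prop}
\label{prop:graph}
Let $G$ be a computable, undirected, loop-free graph on $\IN$ without isolated vertices. There are a rich scheme $M$, parameters $r$, and a relation $E$ on $M_r$ definable from parameters, such that $G$ is isomorphic to $(M_r,E)$ via an arithmetical map.
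\end{prop}

\begin{proof}
We apply Lemma~\ref{lemma:derived} twice. The first application produces a grid in which we can define when two points lie in the same column. The second turns subsets of the rows into vertices.

Take $N$ and $p$ from Lemma~\ref{lemma:first-scheme}. Partition $N_p$ into an arithmetical sequence of infinite sets $F_n$. All of them lie in a single family $\cF_k(N_p)$. Choose an arithmetical sequence of sets $C_n\subseteq F_n$ that are cohesive for $\cF_k(N_p)$. Next, partition each $C_n$ into infinite sets $F_{n,i}$ for $i\in\IN$, again arithmetically. All of these lie in a single family $\cF_{k'}(N_p)$. Choose an arithmetical double sequence of sets $C_{n,i}\subseteq F_{n,i}$ that are cohesive for $\cF_{k'}(N_p)$.

By Lemma~\ref{lemma:derived} there are a rich scheme $N'$ and parameters $p'$ such that $N'_{p'}$ consists of the classes $c_{n,i}$ of the sets $C_{n,i}$. Write $c\sim c'$ if the union of sets representing $c$ and $c'$ is cohesive for the first family $\cF_k(N_p)$. This relation is definable by Lemma~\ref{lemma:finite}, and
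\[ c_{n,i}\sim c_{n',i'}\iff n=n'. \]
Indeed, for $n=n'$ the union is almost contained in $C_n$, while for $n\neq n'$ it is split by $F_n$.

The rows $\{c_{n,i}\colon n\in\IN\}$ lie in a single family $\cF_{k''}(N'_{p'})$. Choose an arithmetical set $H\subseteq\IN$ that is cohesive for the sets $\{n\colon c_{n,i}\in Z\}$, where $i\in\IN$ and $Z\in\cF_{k''}(N'_{p'})$. Partition $H$ arithmetically into infinite sets $H_g$, one for each edge $g$ of $G$, and put
\[ V_i:=\{c_{n,i}\colon n\in H_g\text{ for some edge $g$ incident with $i$}\}. \]
Then $V_i$ is a subset of the $i$-th row and is cohesive for $\cF_{k''}(N'_{p'})$. By Lemma~\ref{lemma:derived} there are a rich scheme $M$ and parameters $r$ such that $M_r$ consists of the classes of the sets $V_i$.

Distinct vertices $i$ and $i'$ are adjacent in $G$ if and only if infinitely many elements of $V_i$ are $\sim$-equivalent to an element of $V_{i'}$. Each $\sim$-class contains at most one element of $V_i$, so finite changes to $V_i$ and $V_{i'}$ do not affect this condition. By Lemma~\ref{lemma:finite} it is first-order, and we take it as the definition of $E$.
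\end{proof}

\begin{theorem}
\label{theorem:criterion}
Let $D$ be an arithmetically presented distributive semilattice with at least two elements that has enough liftings. Then the theory of $(D,\leq)$ is computably isomorphic to true arithmetic.
\end{theorem}

\begin{proof}
Let $G$ have a vertex for each $n\in\IN$, a vertex for each triple $\tau=(\tau_1,\tau_2,\tau_3)\in\IN^3$, and, for $i=1,2,3$, a vertex $(\tau,i)$ adjacent to $\tau$ and to $\tau_i$. Then $(\IN,+,\cdot)$ is definable in $G$ with the help of six decidable sets of vertices: the numbers, the three sets of vertices of the form $(\tau,i)$, the triples with $\tau_1+\tau_2=\tau_3$, and the triples with $\tau_1\cdot\tau_2=\tau_3$.

Apply Proposition~\ref{prop:graph}. Since $M$ is rich, the images of these six sets are definable from parameters. We obtain formulas which, for each tuple $p=(r,q)$, define a subset $L_p$ of $M_r$ with two ternary relations, and for at least one $p$ the result is a copy of $(\IN,+,\cdot)$.

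That $L_p$ is a model of Robinson's arithmetic is a first-order condition on $p$. If it holds, then the set of standard elements of $L_p$ is $\Sigma^0_k$ for some $k$ independent of $p$, and so it belongs to $\cF_k(M_r)$. Let $\mathrm{St}(p)$ say that $L_p$ is a model of Robinson's arithmetic, and that every subset of $L_p$ in $\cF_k(M_r)$ which contains zero and is closed under successor equals $L_p$. Then $\mathrm{St}(p)$ holds if and only if $L_p\cong(\IN,+,\cdot)$. Consequently, a sentence $\sigma$ of arithmetic is true if and only if
\[ D\models(\exists p)\,(\mathrm{St}(p)\text{ and }L_p\models\sigma). \]
The presentation of $D$ gives a many-one reduction in the other direction. Both reductions can be made injective by padding, and Myhill's isomorphism theorem finishes the proof.
\end{proof}

\begin{cor}
\label{cor:cones}
Under the same assumptions, the theory of every cone $\{x\in D\colon x\geq c\}$ is computably isomorphic to true arithmetic.
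\end{cor}

\begin{proof}
The cone is an arithmetically presented distributive semilattice. It has at least two elements: for $c\neq0$, a lifting of the constant sequence $(c,0)_n$ satisfies $u_0\not\leq c$. Join all terms of the sequences in $\cE$, and all members of their liftings, with $c$. This preserves (L2) by distributivity, and it clearly preserves (L1), (L3) and (E1)--(E3). So Theorem~\ref{theorem:criterion} applies.
\end{proof}

\section{Small Tails}
\label{section:tails}

We now turn to left-computable numbers. We write $\xi\preceq\eta$ if $\eta-\xi$ is left-computable. This relation is transitive, and inequalities may be added and common summands cancelled. For a left-computable $\xi$, we denote by $(\xi[t])_t$ a computable nondecreasing rational approximation, chosen uniformly whenever $\xi$ belongs to a uniformly left-computable family. \emph{Random} means Martin-L\"of random. We use the following published facts (see also~\cite[Chapter~9]{DH2010}):
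\begin{itemize}
\item $\cS$ is a distributive semilattice whose join is induced by addition and whose least element consists of the computable numbers~\cite{DHN2002}.
\item $\cS$ has a largest element, which consists exactly of the random left-computable numbers~\cite{Sol1975,CHKW2001,KS2001}.
\item A sum of two nonrandom left-computable numbers is nonrandom~\cite{DHN2002}.
\end{itemize}
Thus the nonrandom degrees form a distributive semilattice $\cS^-$ that is definable in $\cS$. It contains the nonzero degree of $\sum_{n\in A}2^{-n}$ for any undecidable c.e.\ set $A$. An effective list of all left-computable numbers yields arithmetical presentations of $\cS$ and $\cS^-$.

The second part of the next lemma is the distributivity argument of~\cite{DHN2002}. We include it because we need an exact sum.

\begin{lem}
\label{lemma:increments}
Let $\zeta,\theta,\alpha,\xi',\eta'$ be left-computable.
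\begin{enumerate}
\item Suppose that, for some $c\in\IN$ and almost all $j$,
\[ \zeta[j+1]-\zeta[j]\leq\theta[j+1]-\theta[j]+c\,2^{-j}. \]
Then $\zeta\preceq\theta$.
\item If $\alpha\leqS\xi'+\eta'$, then $\alpha=\xi+\eta$ for some left-computable $\xi\leqS\xi'$ and $\eta\leqS\eta'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The differences between the right and the left sides form a computable series. Almost all of its terms are nonnegative, and its sum differs from $\theta-\zeta$ by a rational number.

(2) After multiplying $\xi'$ and $\eta'$ by a positive integer, we have $\alpha+\gamma=\xi'+\eta'$ for a left-computable $\gamma$. Speed up the approximations so that the two sides differ by at most $2^{-j}$ at stage $j$. Writing $\Delta_j$ for the increment from stage $j$ to stage $j+1$, we get $\Delta_j\alpha\leq\Delta_j\xi'+\Delta_j\eta'+2^{1-j}$. Let $\xi:=\sum_j\min(\Delta_j\alpha,\Delta_j\xi')$ and $\eta:=\alpha-\xi$. Both are left-computable, and (1) gives $\xi\preceq\xi'$ and $\eta\preceq\eta'$.
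\end{proof}

The following definition records the outcome of Example~\ref{example:tails}.

\begin{defi}
A sequence $(\xi_n)_n$ of real numbers \emph{has small tails} if there is a uniformly left-computable double sequence $(\xi_{n,k})_{n,k}$ with
\[ 0\leq\xi_{n,k}\leq2^{-k}\quad\text{and}\quad\xi_n-\xi_{n,k}\in\IQ\qquad\text{for all }n,k. \]
\end{defi}

In the example we used the fact that $\alpha$ lies in infinitely many of the intervals $[a_n,a_n+2^{-n})$. Any Martin-L\"of test that captures $\alpha$ can play the role of these intervals, and it does so for all summands of $\alpha$ at once.

\begin{lem}
\label{lemma:tails}
Let $\alpha$ be left-computable and nonrandom, and let $(\xi_n)_n$ and $(\eta_n)_n$ be uniformly left-computable. Put $\xi_n':=\xi_n$ if $\xi_n+\eta_n=\alpha$, and $\xi_n':=0$ otherwise. Then $(\xi_n')_n$ has small tails.
\end{lem}

\begin{proof}
Let $V_0,V_1,\ldots\subseteq\IR$ be uniformly effectively open sets such that $V_k$ contains $\alpha$ and has measure at most $2^{-k}$. Let $V_k[j]$ be the union of the first $j$ rational open intervals enumerated into $V_k$.

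Fix $n$ and $k$, and put $z[t]:=\xi_n[t]+\eta_n[t]$. Search for stages $t_0<t_1<\dots$ with $|z[t_j]-\alpha[t_j]|\leq2^{-j}$, always taking the least possible one. All $t_j$ exist if and only if $\xi_n+\eta_n=\alpha$. Let $W$ be the set of those $j$ for which $t_{j+1}$ exists and the closed interval from $z[t_j]$ to $z[t_{j+1}]$ is contained in $V_k[j]$. Define
\[ \xi_{n,k}:=\sum_{j\in W}(\xi_n[t_{j+1}]-\xi_n[t_j]). \]
This number is left-computable uniformly in $n$ and $k$. Each term is at most the length of the corresponding interval. These intervals lie in $V_k$ and have disjoint interiors, so $0\leq\xi_{n,k}\leq2^{-k}$.

If $\xi_n+\eta_n=\alpha$, then one of the intervals enumerated into $V_k$ contains almost all $z[t]$. Hence $W$ is cofinite, and $\xi_n-\xi_{n,k}$ is rational. Otherwise $W$ is finite, and $\xi_{n,k}$ is rational.
\end{proof}

\section{Liftings of Solovay Degrees}
\label{section:Solovay}

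The next theorem contains the main construction.

\begin{theorem}
\label{theorem:construction}
Let $\alpha$ be left-computable and nonrandom, and let $(\xi_n)_n$ be a sequence with small tails such that $\xi_n\preceq\alpha$ for all $n$. There is a uniformly left-computable sequence $(\beta_n)_n$ of nonnegative numbers with finite sum such that, with $\beta_R:=\sum_{n\in R}\beta_n$, the following hold.
\begin{enumerate}
\item $m\xi_n\preceq\beta_n$ for all $m,n\in\IN$.
\item If $R,R'\in\cP$ are disjoint and $\zeta$ is left-computable with $\zeta\leqS\beta_R$ and $\zeta\leqS\beta_{R'}$, then $\zeta\leqS\sum_{n\in F}\xi_n$ for some finite $F\subseteq R\cup R'$.
\item $\beta_\IN$ is not random.
\end{enumerate}
\end{theorem}

\begin{proof}
We explain the idea first. For (1), infinitely many strategies each add a copy of $\xi_n$ to $\beta_n$. For (2), a strategy monitors two reductions from $\zeta$. Between two stages at which both look correct, $\zeta$ can grow only about as much as the smaller of the increases of $\beta_R$ and $\beta_{R'}$. The weaker strategies that expect infinitely many such stages are allowed only one payment in between, and this misses one of the two sides. The other weaker strategies must start afresh with a tiny budget, which the small tails permit. So, up to a summable error, $\zeta$ can only follow the finitely many stronger strategies.

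\smallskip

Fix approximations $\xi_{n,k}[t]\geq0$ of numbers witnessing that $(\xi_n)_n$ has small tails. Effectively list all tuples $(\zeta_e,\rho_e,\rho_e',c_e,R_e,R_e')$ consisting of three left-computable numbers, an integer $c_e\geq1$, and two disjoint members of $\cP$. At each stage, one nonnegative rational amount will be \emph{paid} to one $\beta_n$. Let $\beta_R[t]$ be the total paid before stage $t$ to the $\beta_n$ with $n\in R$, and put
\[ d_e[t]:=\max\bigl(\,|\zeta_e[t]+\rho_e[t]-c_e\beta_{R_e}[t]|,\ |\zeta_e[t]+\rho_e'[t]-c_e\beta_{R_e'}[t]|\,\bigr). \]

The strategies are the binary strings, which we call \emph{nodes}. For a node $\sigma$ let $n(\sigma):=\pi_1(|\sigma|)$. We say that $\sigma$ is to the \emph{left} of $\tau$, and $\tau$ to the \emph{right} of $\sigma$, if at the first position where they disagree $\sigma$ has a $0$ and $\tau$ has a $1$. A node may carry a natural number as its \emph{label}. Initially no node has one.

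At stage $t$ we begin by visiting the empty string. When a node $\sigma$ is visited, there are two cases.
\begin{itemize}
\item
If $\sigma$ was visited at an even number of earlier stages, then it \emph{acts}. If it has no label, it receives the label $t$. Let $k$ be its label and $n:=n(\sigma)$. It pays to $\beta_n$ the difference between $\xi_{n,k}[t]$ and the amount paid under the label $k$ so far. All nodes to the right of $\sigma$ lose their labels, and the stage ends.
\item
Otherwise, let $j$ be the number of earlier stages at which $\sigma0$ was visited. If $d_{|\sigma|}[t]\leq2^{-j}$, then we visit $\sigma0$ next. If not, then we visit $\sigma1$ next.
\end{itemize}

It remains to check that this works. A node acts on its first visit, so every stage ends. Each label $k$ is issued at most once, and the total $\lambda_k$ paid under it is at most $2^{-k}$. Hence the totals $\beta_n$ are uniformly left-computable, and $\beta_\IN=\sum_k\lambda_k\leq2$.

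A node that is visited infinitely often acts infinitely often and has a successor that is visited infinitely often. The \emph{true path} is obtained from the empty string by always passing to the leftmost such successor. If $\sigma$ is on the true path, then there are only finitely many stages at which a node to the left of $\sigma$ acts. Let $\theta_\sigma$ be the total paid by $\sigma$.

\claim{1} If $\sigma$ is on the true path, then $\theta_\sigma-\xi_{n(\sigma)}\in\IQ$.

\claimproof
The node $\sigma$ loses its label only finitely often, so it has a final label $k$. Under this label it pays $\xi_{n(\sigma),k}$ in total, and before receiving it, it makes finitely many rational payments.
\claimend

\claim{2} Assertion (1) holds.

\claimproof
Choose $m$ nodes $\sigma$ on the true path with $n(\sigma)=n$. The payments of all other nodes to $\beta_n$ have a left-computable sum. By Claim~1, this sum differs from $\beta_n-m\xi_n$ by a rational number.
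\claimend

\claim{3} Assertion (2) holds.

\claimproof
Choose $e$ with $\zeta_e=\zeta$, $R_e=R$ and $R_e'=R'$ such that, for $c:=c_e$,
\[ \zeta+\rho_e=c\beta_R\quad\text{and}\quad\zeta+\rho_e'=c\beta_{R'}. \]
Let $\sigma$ be the node of length $e$ on the true path. Since $d_e[t]$ tends to $0$, the node $\sigma0$ is on the true path as well. Let $t_0<t_1<\dots$ be the stages at which $\sigma0$ is visited, and write $\Delta_j$ for the increment of an approximation from $t_j$ to $t_{j+1}$. As $d_e[t_j]\leq2^{-j}$ for all $j$, and as $\rho_e[t]$ and $\rho_e'[t]$ are nondecreasing,
\begin{equation}
\label{eq:min}
\Delta_j\zeta_e\leq c\cdot\min(\Delta_j\beta_R,\Delta_j\beta_{R'})+2^{1-j}.\tag{$\ast$}
\end{equation}

Let $j$ be so large that no node to the left of $\sigma0$ acts from stage $t_j$ on. The payments at the stages $t$ with $t_j\leq t<t_{j+1}$ are of three kinds.
\begin{itemize}
\item[(i)] Payments by prefixes of $\sigma$, including $\sigma$ itself.
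\item[(ii)] One payment, at stage $t_j$, by $\sigma0$ or an extension of it. As $R$ and $R'$ are disjoint, it contributes to at most one of $\beta_R$ and $\beta_{R'}$.
\item[(iii)] Payments by nodes to the right of $\sigma0$. These nodes lose their labels at stage $t_j$, so together they pay at most $\sum_{k>t_j}2^{-k}\leq2^{-j}$.
\end{itemize}
Let $\theta[t]$ be the total paid before stage $t$ by those prefixes $\tau$ of $\sigma$ that satisfy $n(\tau)\in R\cup R'$, and let $\theta$ be its limit. We have shown that the minimum in~\eqref{eq:min} is at most $\Delta_j\theta+2^{-j}$. Hence $\Delta_j\zeta_e\leq c\,\Delta_j\theta+(c+2)2^{-j}$ for almost all $j$. The sequence $(t_j)_j$ is computable, so Lemma~\ref{lemma:increments} gives $\zeta\preceq c\theta$. By Claim~1, $\theta$ is, up to a rational number, a finite sum of numbers $\xi_n$ with $n\in R\cup R'$. Repetitions in this sum do not change its degree.
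\claimend

\claim{4} Assertion (3) holds.

\claimproof
Each $\lambda_k$ is rational or equals $\xi_{n,k}$ for some $n$. In both cases $\lambda_k\preceq\alpha$. The $\lambda_k$ are uniformly left-computable, so $\gamma:=\sum_kk\lambda_k$ is left-computable. Suppose that $\beta_\IN$ is random. Then $\gamma\preceq c\beta_\IN$ for some integer $c\geq1$. With $m:=c+1$ we obtain
\[ m\beta_\IN=m\sum_{k<m}\lambda_k+m\sum_{k\geq m}\lambda_k\preceq m^2\alpha+\gamma\preceq m^2\alpha+c\beta_\IN. \]
Cancelling yields $\beta_\IN\preceq m^2\alpha$. So $\alpha$ is random, contrary to our assumption.
\claimend

Claims 2, 3 and 4 prove the theorem.
\end{proof}

\begin{cor}
\label{cor:Solovay}
The semilattice $\cS^-$ has enough liftings.
\end{cor}

\begin{proof}
Let $\cE$ consist of all sequences $(\deg\xi_n,\deg(\alpha-\xi_n))_n$, where $\alpha$ and $(\xi_n)_n$ satisfy the hypotheses of Theorem~\ref{theorem:construction}. Replacing $\xi_n$ by $\xi_{n,0}$ does not change these degrees, so all members of $\cE$ are $\Sigma^0_{k_0}$ for a fixed $k_0$. Condition (E2) is clear.

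For (E1), fix a nonrandom $\alpha$ and apply Lemma~\ref{lemma:tails} to an effective list of all pairs of left-computable numbers. The resulting splitting sequence of $\deg\alpha$ is exhaustive by Lemma~\ref{lemma:increments}~(2).

For (E3), take $(\beta_n)_n$ from Theorem~\ref{theorem:construction} and let $u_R:=\deg\beta_R$. These degrees lie in $\cS^-$ by assertion~(3). Conditions (L1) and (L2) follow from assertions (1) and (2). For (L3), put $\eta_n:=\alpha-\xi_n$ and suppose that $\beta_n\preceq c(\tau+\alpha)$ for a left-computable $\tau$ and an integer $c\geq 1$. Then
\[ (c+1)\xi_n\preceq\beta_n\preceq c(\tau+\eta_n)+c\xi_n, \]
and hence $\xi_n\preceq c(\tau+\eta_n)$. Finally, $\alpha+\beta_\IN$ is not random, and it is the sum of the uniformly left-computable numbers $\beta_n$ and $\alpha+\beta_{\IN\setminus\{n\}}$. By Lemma~\ref{lemma:tails}, $(\beta_n)_n$ has small tails. So the new splitting sequence in (E3) belongs to $\cE$.
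\end{proof}

\section{Liftings of Many-One Degrees}
\label{section:many-one}

In this section $\mathcal{C}$ is either the class of polynomial-time computable functions, with numbers written in binary, or the class of primitive recursive functions. For $X,Y\subseteq\IN$ we write $X\leq Y$ if there is an $f\in\mathcal{C}$ with $X(z)=Y(f(z))$ for all $z$. As usual, we avoid trivialities by allowing $f$ to take the values \emph{true} and \emph{false}, to which every set assigns $1$ and $0$, respectively.

Let $D$ be the semilattice of degrees of computable sets, that is, $\Recp$ or $\Recpr$. It has more than one element, and indices of total characteristic functions give an arithmetical presentation. Its join is induced by $X\oplus Y:=\{2z\colon z\in X\}\cup\{2z+1\colon z\in Y\}$. Suppose that $A\leq X\oplus Y$ via $f$, and let $P$ be the set of $z$ for which $f(z)$ is an even number. Then
\begin{equation}
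\label{eq:split}
A\cap P\leq X,\qquad A\setminus P\leq Y,\qquad A\equiv(A\cap P)\oplus(A\setminus P).\tag{$\dagger$}
\end{equation}
This is the well-known proof that $D$ is distributive.

\begin{theorem}
\label{theorem:many-one}
The semilattices $\Recp$ and $\Recpr$ have enough liftings.
\end{theorem}

\begin{proof}
Let $\cE$ consist of all splitting sequences $(\deg X_n,\deg Y_n)_n$ in which $(X_n)_n$ and $(Y_n)_n$ are uniformly computable. They are all $\Sigma^0_{k_0}$ for a fixed $k_0$, and (E2) is clear. If $(P_n)_n$ effectively lists the sets with characteristic function in $\mathcal{C}$, then the pairs $(A\cap P_n,A\setminus P_n)$ give an exhaustive splitting sequence of $\deg A$ by~\eqref{eq:split}. So (E1) holds.

For (E3), let a member of $\cE$ be given, with first components $(X_n)_n$, that splits the degree of a computable set $A$. We build a computable set $U$. We say that $w$ lies in \emph{column} $\pi_1(w)$, and write
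\[ n(w):=\pi_1(\pi_1(w)),\quad U^{[k]}:=\{z\colon\langle k,z\rangle\in U\},\quad U_R:=\{w\in U\colon n(w)\in R\}. \]

As in the previous section, $U_{\{n\}}$ will contain infinitely many copies of $X_n$, each with finitely many errors. We use the errors to defeat every reduction that tries to answer questions about these copies by means of $A$. We also use them to defeat pairs of reductions to $U_R$ and $U_{R'}$ that query late columns. The search for such an opportunity has to be bounded. Each requirement searches so far that, on the inputs it misses, there is enough time to replay everything that the weaker requirements have done.

\smallskip

Fix an effective list of all \emph{requirements} of the following two types. We identify a requirement with its position $e$ in the list.
\begin{itemize}
\item[(I)] Pairs $(n,f)$ with $n\in\IN$ and $f\in\mathcal{C}$.
\item[(II)] Tuples $(R,R',f,g)$ with disjoint $R,R'\in\cP$ and $f,g\in\mathcal{C}$. Here we replace by \emph{false} every numerical value $w$ of $f$ with $n(w)\notin R$, and every numerical value $w$ of $g$ with $n(w)\notin R'$. This does not affect reductions to $U_R$ and to $U_{R'}$, respectively.
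\end{itemize}
The construction is run on a fixed Turing machine with a step counter.

At stage $w=\langle k,z\rangle$ the values $U(v)$ for $v<w$ are known, and we determine $U(w)$. We start with the \emph{tentative value} $X_{n(w)}(z)$. Then we consider $e=k,k-1,\ldots,0$ in this order, skipping the requirements that have been declared satisfied.
\begin{itemize}
\item
If $e$ is $(n,f)$, then it \emph{acts} if $n(w)=n$ and $f(w)$ is an odd number or a truth value. In this case $(T\oplus A)(f(w))$ is the same for all sets $T$, and we can compute it. The tentative value becomes $1-(T\oplus A)(f(w))$.
\item
If $e$ is $(R,R',f,g)$, let $h$ be the number of steps performed since the beginning of the construction. Then $e$ \emph{acts} if there are an $x$ of binary length at most $h$ and a number $v<w$ with $\{f(x),g(x)\}=\{v,w\}$. For the least such $x$, the tentative value becomes $1-U(v)$.
\end{itemize}
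At the end of the stage we let $U(w)$ be the tentative value. If some requirement has acted, then the least one that has acted is \emph{declared satisfied}. Note that this requirement determines $U(w)$.

The set $U$ is computable. We verify the required properties in three claims.

\claim{1} Every requirement acts only finitely often, and $U^{[k]}$ differs only finitely from $X_{\pi_1(k)}$.

\claimproof
Whenever $e$ acts, some $e'\leq e$ is declared satisfied, and this happens at most once for each $e'$. Only the requirements $e\leq k$ can act in column $k$.
\claimend

\claim{2} If $U_{\{n\}}\leq T\oplus A$, then $X_n\leq T$.

\claimproof
Let $f$ be a reduction, and let $e$ be the requirement $(n,f)$. If $e$ were declared satisfied at stage $w$, then $f$ would give the wrong answer at $w$. So this never happens. Choose $k\geq e$ with $\pi_1(k)=n$. Since $e$ acts only finitely often, $f(\langle k,z\rangle)$ is an even number for almost all $z$. Hence $U^{[k]}\leq T$, and so $X_n\leq T$ by Claim~1.
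\claimend

\claim{3} Let $R,R'\in\cP$ be disjoint, $Z\leq U_R$ and $Z\leq U_{R'}$. Then $Z$ reduces to a finite join of sets $X_n$ with $n\in R\cup R'$.

\claimproof
Let $e$ be a requirement $(R,R',f,g)$ in which $f$ and $g$ are the two reductions. Then $Z(x)=U(f(x))=U(g(x))$ for all $x$, so $e$ is never declared satisfied. Choose $w_0$ such that no $e'\leq e$ acts at a stage $w\geq w_0$. We reduce $Z$ to the join of the sets $U^{[k]}$ with $k<e$ and $\pi_1(k)\in R\cup R'$. By Claim~1 this suffices.

Let $x$ be given. If $f(x)$ or $g(x)$ is a truth value, then we output it. Otherwise $f(x)$ and $g(x)$ are numbers, and they are distinct because $R$ and $R'$ are disjoint. Let $w$ be the larger one. Then $Z(x)=U(w)$ and $n(w)\in R\cup R'$.
\begin{itemize}
\item If $w<w_0$, then we look up $U(w)$ in a finite table.
\item If $w\geq w_0$ and $\pi_1(w)<e$, then we query the column that contains $w$.
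\item If $w\geq w_0$ and $\pi_1(w)\geq e$, then $e$ is considered at stage $w$ and does not act. So the binary length of $x$ exceeds the number $h$ of steps performed up to that moment. We simulate the construction up to that moment and output the tentative value. It equals $U(w)$, since no $e'\leq e$ acts at stage $w$.
\end{itemize}
Apart from the evaluation of $f$ and $g$, this procedure takes polynomial time. So it defines a function in $\mathcal{C}$.
\claimend

Put $u_R:=\deg U_R$. Condition (L1) follows from Claim~1 and from the fact that the members of $\cP$ are decidable in polynomial time. Claims~3 and~2 give (L2) and (L3). Finally, the sets $U_{\{n\}}$ and $A\oplus U_{\IN\setminus\{n\}}$ are uniformly computable. So the new splitting sequence in (E3) belongs to $\cE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
For $\Recp$, $\Recpr$ and their cones, combine Theorem~\ref{theorem:many-one} with Theorem~\ref{theorem:criterion} and Corollary~\ref{cor:cones}.

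By Corollary~\ref{cor:Solovay}, the same two results apply to $\cS^-$. The cone above a nonrandom degree $c$ in $\cS^-$ is definable without parameters in the cone above $c$ in $\cS$, since it is obtained by removing the largest element. So true arithmetic is one-one reducible to the theory of the latter cone. The converse reduction comes from the arithmetical presentation of $\cS$, and Myhill's theorem gives a computable isomorphism. The case $c=0$ is the assertion about $\cS$ itself.
\end{proof}

\end{document}
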